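\documentclass[11pt,a4paper,twoside]{article}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tM}{\tilde M}
\newcommand{\Reg}{\mathcal{R}}

\title{Equidistribution of horospheres towards the Liouville measure in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study horospheres, equipped with their Riemannian volume, on rank $1$ manifolds with nonpositive curvature and finite volume. For surfaces, we prove that an open subset of an arbitrary horocycle is equidistributed under the geodesic flow towards the Liouville measure of the rank $1$ set if and only if it contains no flat piece. In any dimension, we prove equidistribution for the vectors of a horosphere that visit a compact set of rank $1$ vectors more than logarithmically often. Under a condition on return times, almost all rank $1$ vectors of every horosphere do so. We assume that the curvature and its first two derivatives are bounded, so compact manifolds are included.
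\end{abstract}

\section{Introduction}

In negative curvature, M. Babillot deduced from the mixing of the geodesic flow $g_t$ that expanding horospheres are equidistributed \cite{Bab}. S. Burniol Clotet extended this to nonpositive curvature, for the Bowen-Margulis measure $\mu$ and its conditional measures $\mu_H$ on the unstable horospheres.

\begin{theorem*}\cite[Theorem A]{BC}
Let $M$ be a complete connected non-elementary manifold of nonpositive curvature with a closed rank $1$ geodesic. Suppose that $\mu$ is finite and that $g_t$ is topologically mixing on its nonwandering set. If $H$ contains a nonwandering vector and $U\subset H$ is open with $0<\mu_H(U)<\infty$, then the $\mu_H$-average of $f\circ g_t$ on $U$ tends to the $\mu$-average of $f$ as $t\to+\infty$, for all bounded uniformly continuous $f$.
\end{theorem*}

The unique ergodicity theorem that accompanies this result has since been generalized in \cite{BC2} and \cite{CK}. In this paper we go in another direction, and replace $\mu_H$ by the Riemannian volume $\vol_H$ of the horosphere. This possibility is raised in \cite{BC}, right after the theorem above, and is discarded because of \emph{flat pieces}. These are the nondegenerate arcs of horocycle that cross a flat strip, such as the lift of a flat cylinder, and are formed by vectors tangent to its geodesics. We show that on surfaces there is no other obstruction.

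Let $\Reg\subset T^1M$ be the set of rank $1$ vectors and let $m$ be the normalized restriction of the Liouville measure to $\Reg$. For compact surfaces, $m$ is the whole Liouville measure, by a recent theorem of F. Rodriguez Hertz, J. Rodriguez Hertz and W. Wu \cite{RRW}, which we will not use. Horospheres are taken in the unit tangent bundle of the universal cover $\tM$. We say that a subset $U$ of a horosphere $H$, with $0<\vol_H(U)<\infty$, is \emph{equidistributed} if for every bounded continuous function $f$ on $T^1M$, with lift $\tilde f$,
\[
\frac1{\vol_H(U)}\int_U\tilde f\circ g_t\,\dd\vol_H\xrightarrow[t\to+\infty]{}\int_{T^1M}f\,\dd m .
\]

\begin{theoremalpha}\label{A}
Let $M$ be a complete connected rank $1$ surface with nonpositive curvature and finite area. Assume that the curvature and its first two derivatives are bounded. Then, for every horocycle $H$, a nonempty open subset $U\subset H$ of finite length is equidistributed if and only if it contains no flat piece.
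\end{theoremalpha}

The point is that the horocycle is arbitrary. In pinched negative curvature, such a statement follows from mixing and the absolute continuity of the horospherical foliations (see \cite[Chapter 7]{PPS}). In rank $1$, Pesin's theory \cite{Pes} describes the unstable manifolds of almost all vectors, but not a prescribed horosphere, on which a set of positive volume could be attracted by the vectors of higher rank. The difficulty does not arise for $\mu_H$, which is defined from a single measure class at infinity.

In higher dimension we isolate the vectors that may cause trouble. For $Q\subset T^1M$ and $v\in T^1\tM$, let $N_Q(v,t)$ be the number of integers $j\in[1,t]$ such that $g_jv$ projects into $Q$. We call $v$ \emph{tame} if
\[
N_Q(v,t)/\log t\longrightarrow+\infty\quad\text{for some compact set }Q\subset\Reg .
\]
A tame vector may visit every compact subset of $\Reg$ with frequency zero. We write $r_B$ for the first return time to a set $B$ under $g_1$. A \emph{front} is the set of outward unit normals to a horoball, or to a ball of positive radius, in $\tM$. Equidistribution is defined for fronts as it is for horospheres.

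\begin{theoremalpha}\label{B}
Let $M$ be a complete connected rank $1$ manifold of dimension $n\ge2$, with nonpositive curvature and finite volume. Assume that the curvature tensor and its first two covariant derivatives are bounded. Let $W$ be any front.
\begin{enumerate}
\item[(i)] Every Borel set of tame vectors of $W$ with finite positive volume is equidistributed.
\item[(ii)] Suppose that $\Reg$ is covered by open sets $B$, with compact closure in $\Reg$, such that $\int_Br_B^{\,n-1}\dd m<\infty$. Then $\vol_W$-almost every rank $1$ vector of $W$ is tame. This hypothesis always holds if $n=2$.
\end{enumerate}
\end{theoremalpha}

For instance, on a surface as in Theorem \ref{A}, the expanding circles around any point of negative curvature are equidistributed. We do not know if the hypothesis of (ii) can be removed when $n\ge3$.

The proof has two main ingredients. The first is an estimate in the spirit of Denjoy's theory, which needs no hyperbolicity: the distortion of the exponential map along a thin pencil of geodesics is bounded by the area that the pencil sweeps. The second shows that, if many vectors of a front made very long excursions away from a compact part of $\Reg$, then so would a set of vectors whose Liouville measure is too large for the integrability of return times. Both appear in Section \ref{s2}. Section \ref{s3} deals with the flat geodesics of surfaces.

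\section{Volume on the horospheres and equidistribution}\label{s2}

\subsection{Notation}

Let $M=\tM/\Gamma$ be a complete connected smooth manifold of nonpositive curvature, and fix $o\in\tM$. For $v\in T^1\tM$, we denote by $\pi v$ its base point, by $c_v$ its geodesic and by $v_\pm\in\partial\tM$ its endpoints. The unit vector at $x$ pointing to $y$ is $V(x,y)$. The Busemann cocycle is $\beta_\xi(x,y)=\lim_{z\to\xi}d(x,z)-d(y,z)$. The stable horosphere of $v$ is the set of $w$ with $w_+=v_+$ and $\beta_{v_+}(\pi v,\pi w)=0$, and unstable horospheres are defined in the same way with $v_-$. We use the distance $d_1(v,w)=\max_{0\le s\le1}d(c_v(s),c_w(s))$ and its quotient on $T^1M$. The letters $C,c$ denote positive constants that may change from line to line.

We need three standard facts.
\begin{enumerate}
\item[(F1)] The set $\Reg$ is open. The endpoints of a rank $1$ vector have disjoint connected open neighborhoods $V_-,V_+$ such that each $(\xi,\zeta)\in V_-\times V_+$ is joined by a unique geodesic, which has rank $1$ and depends continuously on $(\xi,\zeta)$ \cite[Lemma III.3.1]{Bal}.
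\item[(F2)] If the positive orbit of $v$ accumulates in $T^1M$ on a rank $1$ vector, then $d_1(g_tv,g_tw)\to0$ for all $w$ in the stable horosphere of $v$. Indeed, this distance is nonincreasing, and a positive limit would produce a flat strip along the accumulation vector (compare \cite[Proposition 4.1]{Kni}).
\item[(F3)] If $M$ has rank $1$ and finite volume, then $g_t$ is topologically transitive \cite{Bal82}.
\end{enumerate}
Tame vectors have rank $1$, since the complement of $\Reg$ is closed and invariant. By (F2), tameness of $v$ depends only on $v_+$. We write $\mathcal G\subset\partial\tM$ for the Borel set of positive endpoints of tame vectors.

\subsection{A criterion for equidistribution}

The following is a measure-theoretic form of the argument of \cite{Bab,BC}. Given an invariant measure $\nu$ on $T^1M$ with lift $\tilde\nu$, we call a Borel set $Z\subset\partial\tM$ \emph{$\nu$-negligible} if $\tilde\nu\{v: v_+\in Z\}=0$.

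\begin{proposition}\label{crit}
Let $\nu$ be a mixing invariant probability measure on $T^1M$ with $\nu(\Reg)=1$. Let $\rho$ be a probability measure on $T^1\tM$ such that $\rho\{v:v_+\in Z\}=0$ for every $\nu$-negligible set $Z$. Then $\int\tilde f\circ g_t\,\dd\rho\to\int f\,\dd\nu$ as $t\to+\infty$, for every bounded continuous $f$.
\end{proposition}

\begin{proof}
By the portmanteau theorem, we may assume that $f$ is uniformly continuous. The fibers of $P(v)=(v_+,\beta_{v_+}(o,\pi v))$ are the stable horospheres, and $g_s$ adds $s$ to the second coordinate. Let $\nu'$ be a probability measure equivalent to $\tilde\nu$, and let $\rho_r=\frac1r\int_0^r(g_s)_*\rho\,\dd s$.

If $Y\subset\partial\tM\times\RR$ is $P_*\nu'$-null, then by invariance and Fubini's theorem the points $\xi$ whose slice $Y_\xi$ has positive length form a $\nu$-negligible set. Hence $Y$ is $P_*\rho_r$-null. We can thus write $P_*\rho_r=\psi\,P_*\nu'$, and $\rho'=(\psi\circ P)\nu'$ has the same image under $P$ as $\rho_r$.

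Couple $\rho'$ and $\rho_r$ by disintegrating over $P$. Almost every pair lies on one stable horosphere, and its first member is recurrent of rank $1$. By (F2), $\int\tilde f\circ g_t\,\dd\rho_r-\int\tilde f\circ g_t\,\dd\rho'\to0$. The projection of $\rho'$ to $T^1M$ has a density in $L^1(\nu)$, so mixing gives $\int\tilde f\circ g_t\,\dd\rho'\to\int f\,\dd\nu$. Finally, the integrals for $\rho_r$ and $\rho$ are close, uniformly in $t$, when $r$ is small.
\end{proof}

The theorem of \cite{BC} corresponds to the case in which $\nu$ and $\rho$ are the normalizations of $\mu$ and $\mu_H|_U$. For the Riemannian volume, it is the hypothesis on $\rho$ that requires work. From now on, $M$ satisfies the assumptions of Theorem \ref{B}.

\subsection{Distortion of the exponential map}

Let $A(x,y)$ be the Jacobian at $V(x,y)$ of the map $u\mapsto\exp_x(d(x,y)u)$, from $T^1_x\tM$ to the sphere through $y$. It is symmetric in $x$ and $y$, and it increases when $x$ moves away from $y$ along their geodesic.

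\begin{lemma}\label{denjoy}
There is a constant $C$, depending only on $M$, with the following property. Let $J$ be a normal Jacobi field along the geodesic $\sigma:[0,\ell]\to\tM$ from $y$ to $x$, with $J(0)=0$. Then the derivative of $\log A(\cdot,y)$ at $x$ in the direction $J(\ell)$ is at most $C\int_0^\ell|J|\,\dd t$ in absolute value.
\end{lemma}

\begin{proof}
Let $\sigma_s$ be geodesics issuing from $y$ with variation field $J$, and let $(e_i)$ be parallel orthonormal normal frames along them, smooth in $s$. A dot stands for $\partial_s$ at $s=0$, and a prime for $\partial_t$. In these frames, let $\mathcal K\ge0$ be the matrix of $-R(\cdot,\sigma')\sigma'$, and let $U(t)$ and $S(t)$ be the second fundamental forms at $\sigma(t)$ of the spheres centered at $y$ and at $x$. Then
\[
U'=\mathcal K-U^2,\qquad S'=S^2-\mathcal K,\qquad \tfrac1t\le U\le C+\tfrac1t,\qquad S\ge\tfrac1{\ell-t},
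\]
and $U=I/t+O(t)$ near $0$. The matrix $G=(U+S)^{-1}$ satisfies
\[
0\le G\le t(\ell-t)/\ell,\qquad G'=UG+GU-I .
\]
Differentiating and substituting these equations gives
\begin{align}
(\tr G\dot U)'&=\tr G\dot{\mathcal K}-\tr\dot U,\label{i1}\\
[G,U]'&=[G,\mathcal K],\label{i2}\\
(\tr UG^2)'&=\tr\mathcal KG^2+\tr U^2G^2+2\tr UGUG-2\tr UG.\label{i3}
\end{align}
The three expressions differentiated on the left vanish at $0$ and at $\ell$. The derivative that we want is $\int_0^\ell\tr\dot U$, which equals $\int_0^\ell\tr G\dot{\mathcal K}$ by \eqref{i1}.

We have $\tr UGUG\ge0$, $\tr UG\le n-1$ and $\tr UG^2\ge0$. Multiply \eqref{i3} by the nondecreasing function $|J|$ and integrate by parts. This yields
\begin{equation}\label{energy}
\int_0^\ell|J|\,(\tr\mathcal KG^2+\tr U^2G^2)\,\dd t\le2(n-1)\int_0^\ell|J|\,\dd t .
\end{equation}

The covariant derivative of the frame is $D_se_i=\sum_j\Omega_{ji}e_j-\langle e_i,J'\rangle\sigma'$, where $\Omega$ is antisymmetric. Since $D_tD_se_i=R(\sigma',J)e_i$, we have $|\Omega'|\le C|J|$. Accordingly,
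\[
\dot{\mathcal K}=\mathcal L+[\mathcal K,\Omega].
\]
Here, for a normal unit vector $e$, the number $\langle\mathcal Le,e\rangle$ is the derivative of the function $\Phi(u,e)=-\langle R(e,u)u,e\rangle$ at $(\sigma',e)$, when the base point moves with velocity $J$ and the two vectors have covariant derivatives $J'$ and $-\langle e,J'\rangle\sigma'$.

The function $\Phi$ is nonnegative on $TM\oplus TM$, and it is bounded with its first two derivatives on pairs of bounded norm. Taylor's formula then gives Glaeser's inequality $|\dd\Phi|\le C\sqrt\Phi$. Working in an eigenbasis of $G$, and using $J'=UJ$ and $G\le t$, we obtain
\[
|\tr G\mathcal L|\le C(|J|+|J'|)(\tr\mathcal KG^2)^{1/2}\le C|J|(1+\tr\mathcal KG^2).
\]
For the other term, \eqref{i2} gives
\[
\Big|\int_0^\ell\tr G[\mathcal K,\Omega]\Big|=\Big|\int_0^\ell\tr[G,U]\Omega'\Big|\le C\int_0^\ell|J|(1+\tr U^2G^2).
\]
We conclude with \eqref{energy}.
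\end{proof}

Let $\tau\ge2$, $y=c_v(\tau)$ and $d(x,\pi v)\le\eta\le1/2$. By convexity of the distance, $w=V(x,y)$ satisfies
\begin{equation}\label{close}
d_1(g_sw,g_sv)\le2\eta\qquad(0\le s\le\tau-1).
\end{equation}

\begin{lemma}\label{harnack}
Let $Q\subset\Reg$ be compact. There are $\eta\in(0,1/2)$, $\theta\in(0,1)$ and $C$ such that, for $v\in T^1\tM$, $\tau\ge2$ and $d(x,\pi v)\le\eta$,
\[
|\nabla_x\log A(x,c_v(\tau))|\le C\,a(v,\tau),\qquad\text{where}\quad a(v,\tau)=\int_0^\tau\theta^{N_Q(v,s)}\,\dd s .
\]
\end{lemma}

\begin{proof}
Choose $\eta$ so that the closed $2\eta$-neighborhood $Q'$ of $Q$ lies in $\Reg$. There are an integer $L$ and $\theta_0<1$ such that $|J(L)|\le\theta_0|J(-L)|$ whenever $J$ is a normal Jacobi field along $c_u$, $u\in Q'$, with nonincreasing norm on $[-L,L]$. Otherwise, normalizing $|J(0)|=1$ and passing to the limit, we would find a normal Jacobi field of constant norm along a rank $1$ geodesic. Such a field is parallel, which is impossible.

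Now let $J$ be a normal Jacobi field along the segment from $x$ to $y=c_v(\tau)$, of norm $1$ at $x$ and vanishing at $y$. Its norm is nonincreasing. By \eqref{close}, each visit of $v$ to $Q$ before time $\tau-1$ gives a visit of $V(x,y)$ to $Q'$. We discard the visits near the two ends of $[0,s]$ and keep one in every $2L$ of the others. We get $|J(s)|\le C\theta^{N_Q(v,s)}$ with $\theta=\theta_0^{1/2L}$. Lemma \ref{denjoy} now bounds the derivatives orthogonal to the segment. The radial derivative is bounded by a constant, and $a(v,\tau)\ge1$.
\end{proof}

\subsection{Absolute continuity}

A front $W$ is a $C^1$ submanifold, because Busemann functions are $C^2$ \cite{HI}. The measure $\vol_W$ is the Riemannian volume of $\pi W$. For $t\ge0$, $g_tW$ is again a front and $g_t$ respects the class of the volume.

Let $U_W(v)$ be the second fundamental form of $\pi W$ at $\pi v$, and $S_\tau(v)$ that of the sphere centered at $y=c_v(\tau)$. The Jacobi tensor with initial data $(I,U_W)$ is the sum of those with data $(I,-S_\tau)$ and $(0,U_W+S_\tau)$, and the first of these vanishes at time $\tau$. Hence the Jacobian of $v\mapsto c_v(\tau)$ on $W$ is
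\[
A(\pi v,y)\,\Delta_W(v,\tau),\qquad\Delta_W(v,\tau)=\det(U_W(v)+S_\tau(v)).
\]
For $\tau\ge1$, $\Delta_W$ is bounded above on compact subsets of $W$. It is also bounded away from $0$ on compact sets of rank $1$ vectors. Indeed, $S_\tau$ decreases to the second fundamental form $S_\infty\ge0$ of the stable horosphere, which is continuous in $v$. For a sphere $U_W>0$, and for a horosphere a vector in the kernel of $U_W+S_\infty$ generates a parallel Jacobi field.

Let $W'$ be another front, or a fiber $T^1_x\tM$ with its angular measure, in which case we put $\Delta_{W'}=1$. For $\tau\ge2$, let $p_\tau(v)$ be the vector $w\in W'$ whose positive ray passes through $y=c_v(\tau)$, say at time $\tau'$. We only consider those $v$ for which $w$ exists and $d(\pi v,\pi w)\le1/2$. The angle $\alpha$ between $c_v$ and $c_w$ at $y$ then satisfies $\cos\alpha\ge1/2$, and
\begin{equation}\label{jac}
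\operatorname{Jac}p_\tau(v)=\cos\alpha\;\frac{A(\pi v,y)\,\Delta_W(v,\tau)}{A(\pi w,y)\,\Delta_{W'}(w,\tau')} .
\end{equation}
Moreover, $p_\tau$ is injective on these vectors. To see this, note that the distance to the ball or horoball of $W$ is convex along $c_w$, so it takes the value $\tau$ with positive derivative at most once.

The next proof follows Anosov's method of approximating a holonomy by finite-time maps \cite{Ano}. It was applied to the visual measures of asymptotically harmonic manifolds in \cite{KP}.

\begin{proposition}\label{ac}
Let $W,W'$ be fronts, and let $E\subset W$ be a Borel set of tame vectors with positive volume. Suppose that each $v\in E$ has the same positive endpoint as some $v'\in W'$. Then the vectors $v'$ form a set of positive volume.
\end{proposition}

\begin{proof}
The vector $v'$ is unique by the flat strip theorem, and it is a Borel function of $v$. We are free to replace $E$ by subsets of positive volume. We may therefore assume that one compact set $Q$ witnesses the tameness of all $v\in E$. Take $\eta$ and $a$ from Lemma \ref{harnack}. Tameness gives $a(v,\infty)<\infty$.

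By (F2), for each $v$ there are an integer $T\ge0$ and a rational $T'\ge0$ such that $d(c_v(T),c_{v'}(T'))<\eta/2$. We may assume that they do not depend on $v$, and then that they are $0$, by replacing the fronts with $g_TW$ and $g_{T'}W'$. We may also assume that $a(v,\infty)$ is bounded on $E$.

The nearest point projection onto a convex set is $1$-Lipschitz, so (F2) implies $p_\tau(v)\to v'$. By the theorems of Lusin and Egorov, we may assume that $E$ is compact, that $v\mapsto v'$ is continuous, and that the convergence is uniform for integer $\tau$. For large $\tau$, Lemma \ref{harnack} bounds the quotient of the two factors $A$ in \eqref{jac}. Thus $\vol_{W'}(p_\tau E)\ge c\vol_W(E)$, with $c$ independent of $\tau$. Every neighborhood of the compact set $\{v':v\in E\}$ contains $p_\tau E$ for large $\tau$, so this set has volume at least $c\vol_W(E)$.
\end{proof}

Let $\lambda_x$ be the image of the angular measure of $T^1_x\tM$ under $v\mapsto v_+$, restricted to $\mathcal G$. Proposition \ref{ac}, applied to spheres, shows that all the $\lambda_x$ are equivalent to $\lambda=\lambda_o$. By Birkhoff's theorem, $m$-almost every vector is tame. Therefore:
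\begin{equation}\label{null}
Z\subset\partial\tM\text{ is $m$-negligible if and only if }\lambda(Z)=0 .
\end{equation}

\subsection{Equidistribution of tame vectors}

The mixing of $m$ is classical for compact manifolds \cite{Pes,BB}. We include a proof for finite volume, along the lines of \cite{Bab}. It uses a theorem of Y. Coud\`ene \cite{Cou}: for a flow on a metric space preserving a finite Borel measure, any weak $L^2$ limit of $f\circ g_{t_k}$, $t_k\to+\infty$, is constant along the strong stable sets and along the strong unstable sets, outside a null set.

\begin{proposition}\label{mix}
The geodesic flow is mixing with respect to $m$.
\end{proposition}

\begin{proof}
Functions $f=\int\chi(s)f_0\circ g_s\,\dd s$, with $f_0$ bounded and continuous and $\chi\in C_c(\RR)$, are dense in $L^2(m)$. It suffices to show that every weak limit $\varphi$ of $f\circ g_{t_k}$, $t_k\to+\infty$, is constant. This limit is the convolution with $\chi$ of a weak limit for $f_0$. By Coud\`ene's theorem and (F2), there is a flow-invariant set $\mathcal O\subset T^1\tM$, of full measure in the rank $1$ set, with two properties. First, $\varphi$ is continuous along the orbits of $\mathcal O$. Second, $\varphi$ takes the same value at any two vectors of $\mathcal O$ on a common stable or unstable horosphere.

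Take $V_\pm$ as in (F1), and call \emph{box} the set of vectors with $v_\pm\in V_\pm$. By \eqref{null}, $\lambda$ has full support in $V_-$ and $V_+$. We claim that the geodesic from $\xi$ to $\zeta$ lies in $\mathcal O$ for $\lambda\times\lambda$-almost every $(\xi,\zeta)\in V_-\times V_+$. Since the $\lambda_x$ are equivalent to $\lambda$, Fubini's theorem shows that, for $\lambda$-almost every $\xi$, the geodesics of the box issuing from $\xi$ and not in $\mathcal O$ cover a null subset of $\tM$. They meet some horosphere centered at $\xi$ in a null set. By Proposition \ref{ac}, their endpoints form a $\lambda$-null set, as claimed.

Put $h(\xi,\zeta)=\max_x(\beta_\xi(o,x)+\beta_\zeta(o,x))$. The maximum is attained exactly on the geodesic from $\xi$ to $\zeta$, and $h$ is continuous on $V_-\times V_+$. If $v\ne w$ are vectors of the box with the same base point, evaluating at that point gives
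\begin{equation}\label{cross}
h(v_-,w_+)+h(w_-,v_+)>h(v_-,v_+)+h(w_-,w_+).
\end{equation}
This is the usual argument with crossing geodesics, as in \cite{Dal}.

On $\mathcal O$ we can write $\varphi(u)=a_{u_-}(\beta_{u_-}(o,\pi u))=b_{u_+}(\beta_{u_+}(o,\pi u))$, where the functions $a_\xi,b_\zeta$ are continuous. Hence $a_\xi(s)=b_\zeta(h(\xi,\zeta)-s)$ for almost every $(\xi,\zeta)$. For almost every $(\xi,\xi')$ it follows that
\[
a_\xi(s)=a_{\xi'}\big(s+h(\xi',\zeta)-h(\xi,\zeta)\big)
\]
for almost all $\zeta\in V_+$, and so for all $\zeta\in V_+$ by continuity. By \eqref{cross}, we can choose such a pair for which the shift is not constant in $\zeta$. The shifts then fill an interval, so $a_\xi$ is constant. Thus almost all the $b_\zeta$ equal the same constant, and by \eqref{null} $\varphi$ is almost everywhere constant on the box. Boxes are open and invariant, so by (F3) the constant is the same for all of them.
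\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
Let $\rho$ be the normalized volume of the given set of tame vectors. Apply Proposition \ref{ac} with $W'$ a sphere centered at $o$. It shows that the image of $\rho$ under $v\mapsto v_+$ is absolutely continuous with respect to $\lambda$. By \eqref{null} and Proposition \ref{mix}, we can apply Proposition \ref{crit} with $\nu=m$.
\end{proof}

\subsection{Long excursions}

We now bound the volume of the vectors of a front that make a long excursion after few returns. We thicken them as much as Lemma \ref{harnack} allows, and compare the result with the distribution of return times.

\begin{proof}[Proof of Theorem \ref{B}(ii)]
When $n=2$, the hypothesis holds by Kac's inequality $\int_Br_B\,\dd m\le1$. In general, let $B$ be one of the given open sets, and let $W_0\subset W$ be a compact set projecting into $B$. Countably many such sets cover the rank $1$ vectors of $W$, so it suffices to treat $W_0$.

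Let $Q\subset\Reg$ be a compact neighborhood of $\overline B$, and take $\eta,\theta,a$ from Lemma \ref{harnack}. We decrease $\eta$ so that the $3\eta$-neighborhood of $B$ lies in $Q$ and that of the projection of $W_0$ lies in $B$. Fix $q\in(1,\theta^{-1/2}]$ and write $N(t)=N_Q(v,t)$. For $0\le i\le k$ with $q^k\ge2$, let $E_{i,k}$ be the set of $v\in W_0$ such that
\[
N(q^{k-1})=N(q^k)=i\qquad\text{and}\qquad j-N(q^j)\le k-i\quad\text{for }0\le j\le k .
\]
If the sequence $k-N(q^k)$ is not bounded above, then $v$ belongs to infinitely many $E_{i,k}$. Indeed, it suffices to take the large indices $k$ at which this sequence exceeds all its previous values.

Fix $i,k$ and put $\tau=q^k$. For $v\in E_{i,k}$ and $s\le\tau$, we have $s\le q^{N(s)+k-i+1}$. So the set of $s\le\tau$ with $N(s)=l$ has length at most $q^{l+k-i+1}$, and
\[
a(v,\tau)\le\sum_{l\ge0}q^{-2l}q^{l+k-i+1}\le Cq^{k-i}.
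\]
Let $T_v$ be the $r$-neighborhood of the segment $c_v([0,\eta/2])$, where $r=\eta q^{i-k}/2$. Its volume is at least $cr^{n-1}$, and it lies within $\eta$ of $\pi v$. Put $y=c_v(\tau)$. If $x$ is within $r$ of the point $c_v(s)$ of the segment, Lemma \ref{harnack} gives
\[
A(x,y)\le C\,A(c_v(s),y)\le C\,A(\pi v,y).
\]
Consider the set $\mathcal E=\{V(x,c_v(\tau)):v\in E_{i,k},\ x\in T_v\}$. We apply \eqref{jac} to each fiber $T^1_x\tM$ and integrate over $x$. We find that the Liouville measure of $\mathcal E$ is at least $c\,r^{n-1}\vol_W(E_{i,k})$.

By \eqref{close}, every $w\in\mathcal E$ projects into $B$. It returns to $B$ at most $i$ times up to time $q^k-1$, and never in $(q^{k-1},q^k-1]$. Hence one of its first $i+1$ visits to $B$, counting time $0$, is followed by a return time greater than $q^k-q^{k-1}-1$. The first return map preserves $m|_B$. Also, $\mathcal E$ lies in a fixed compact set, on which the projection to $T^1M$ has bounded multiplicity. We deduce
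\[
\vol_W(E_{i,k})\le C\,(i+1)\,q^{(n-1)(k-i)}\;m\{w\in B:r_B(w)>q^k-q^{k-1}-1\},
\]
with $C$ independent of $i$ and $k$. The right-hand side is summable over $i$ and $k$, because $r_B^{\,n-1}$ is integrable.

By the Borel-Cantelli lemma, $k-N(q^k)$ is bounded above for almost every $v\in W_0$. For these vectors, $\liminf N(t)/\log t\ge1/\log q$. Letting $q$ decrease to $1$ along a sequence, we conclude that almost every $v\in W_0$ is tame.
\end{proof}

\section{The case of surfaces}\label{s3}

\subsection{Flat geodesics}

Let $M$ be as in Theorem \ref{A}, with curvature $K$. The vectors outside $\Reg$ are those tangent to \emph{flat geodesics}, along which $K$ vanishes. It remains to understand how they meet a horocycle. This question only concerns $\tM$, so we may assume that $M$ is oriented. The arguments of this section adapt ideas of Cao and Xavier, of Coud\`ene and Schapira, and of Wu for compact surfaces (see \cite{CS,Wu}).

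The surface $\tM$ satisfies the visibility axiom \cite[Proposition 2.5]{Eb79}. In particular, flat strips have finite width, and a ray contained in a horoball ends at its center. Outside a compact set, $M$ is a finite union of cusps, each the quotient of a horoball by a cyclic group acting cocompactly on its boundary \cite{Eb80}. Since $K\le0$ has bounded Hessian,
\begin{equation}\label{quad}
|K(x)|\le C\,d(x,\{K=0\})^2 .
\end{equation}

\begin{lemma}\label{compact}
The set $T^1M\setminus\Reg$ is compact.
\end{lemma}

\begin{proof}
Otherwise, flat geodesics go arbitrarily deep into a cusp. No complete geodesic lies in a horoball, so their lifts cross the boundary of the corresponding horoball. We translate the crossing points into a compact set and take a limit. We obtain a flat geodesic $\sigma$ ending at the center of the horoball.

Let $\gamma$ generate the group of the cusp, and let $w(t)$ be the length of the horocyclic arc between $\sigma$ and $\gamma\sigma$ at depth $t$. The function $w$ is positive and convex, and it is integrable because the area is finite. So $w$ and $w'$ tend to $0$. The Jacobi equation and \eqref{quad} give $w''\le Cw^3$, whence $|w'|\le Cw^2$. Thus $w(t)\ge c/(1+t)$, which is not integrable.
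\end{proof}

\begin{lemma}\label{isol}
Let $u\in T^1\tM$ be tangent to the lift of a closed flat geodesic. If $v$ is close enough to $u$ and $c_v$ is flat, then $c_v$ is parallel to $c_u$ and projects to a closed geodesic.
\end{lemma}

\begin{proof}
The geodesics parallel to $c_u$ form a flat strip $F$, possibly of width zero. Some $\gamma\in\Gamma$ translates each of them by a length $\ell>0$, so they all project to closed geodesics.

Suppose that $v_k\to u$, where the $c_{v_k}$ are flat and not parallel to $c_u$. Their distance to $F$ is convex and unbounded, and it first reaches $1$ at times $t_k$ with $|t_k|\to\infty$. Translate these points by powers of $\gamma$ and pass to the limit. We get a flat geodesic $\sigma$ whose distance $y(s)$ to $F$ satisfies $y(0)=1$ and $y(s)\le1$ for $s\ge0$. The function $y$ is convex and nonincreasing. It never vanishes, since a ray contained in $F$ is parallel to $c_u$. It tends to $0$, since otherwise a limit of translates of $\sigma$ would be a parallel to $c_u$ outside $F$.

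Use Fermi coordinates $\varrho^2\dd t^2+\dd y^2$ along the boundary geodesic of $F$ on the side of $\sigma$. Let $\phi(s)>0$ be the angle between $\sigma$ and the curves $\{y=\text{const}\}$. Then
\[
y'=-\sin\phi,\qquad\phi'=-(\varrho_y/\varrho)\cos\phi,\qquad\varrho_y(t,y)=\int_0^y|K|\varrho\,\dd y .
\]
In particular, $\phi$ is nonincreasing and integrable. Far out, $\sigma$ is a graph $y=f(t)$, with $t\to+\infty$ and $|f'|\le C\phi$. The graphs of $f(t+k\ell)$, $k\ge0$, are translates of $\sigma$, so $K$ vanishes on them. They cut the vertical segment below $\sigma(s)$ into intervals of length at most $C\phi(s)$. By \eqref{quad}, $|K|\le C\phi(s)^2$ on this segment. Hence $\phi'\ge-C\phi^2$, which contradicts the integrability of $\phi$.
\end{proof}

\subsection{Equidistribution of horocycles}

\begin{proposition}\label{sing}
On every horocycle $H$, almost every vector of rank $2$ belongs to a closed flat piece.
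\end{proposition}

\begin{proof}
Suppose that the set $E$ of rank $2$ vectors of $H$ lying in no closed flat piece has positive length. Choose $v\in E$ and an arc $[v,w]\subset H$, on the left of $c_v$, that meets $E$ in a set of positive length. The unstable Jacobi field of a flat geodesic is constant, so $g_{-t}$ preserves the length of subsets of $E$. The length of $g_{-t}[v,w]$ therefore decreases to a positive limit as $t\to+\infty$.

Let $\Lambda\subset T^1M$ be the set of accumulation points of the negative orbit of $v$. It is compact and nonempty by Lemma \ref{compact}. Let $\omega(u)$ be the largest width of a flat strip bordering the lift of $c_u$ on its left. Taking limits of the arcs $g_{-t}[v,w]$ and applying the flat strip theorem, we see that $\omega>0$ on $\Lambda$. The function $\omega$ is finite, invariant and upper semicontinuous. Hence it attains its maximum $\omega_0$ on $\Lambda$ at a recurrent vector, and we let $u$ be a lift of this vector.

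We claim that $c_u$ projects to a closed geodesic. Take $u_k=\gamma_kg_{t_k}u\to u$, with $\gamma_k\in\Gamma$ and $t_k\to+\infty$. We adjust $t_k$ so that $\pi u_k$ is on the perpendicular to $c_u$ at $\pi u$. If $c_{u_k}$ is parallel to $c_u$ for some large $k$, then $\gamma_k\ne1$ preserves the maximal flat strip containing $c_u$ and its orientations. It then preserves $c_u$, which proves the claim.

Otherwise, for each large $k$, one of the geodesics $c_u,c_{u_k}$ meets the closed left strip of the other at a nonzero angle, and this angle tends to $0$. In one direction of time, the first geodesic reaches the middle line of that strip, at the same angle. Translate this point into a compact set and take a limit. The two strips become parallel and together cover a width $3\omega_0/2$ on the left of a vector of $\Lambda$. This contradicts maximality, and the claim follows.

The negative orbit of $v$ accumulates on the projection of $u$, so Lemma \ref{isol} shows that $v$ projects to a periodic vector. This vector belongs to $\Lambda$, hence $\omega(v)>0$. But then $v$ lies in a closed flat piece, a contradiction.
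\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If the open set $U$ contains no flat piece, then it meets none. By Proposition \ref{sing}, almost all its vectors have rank $1$. They are almost all tame by Theorem \ref{B}(ii), and so $U$ is equidistributed by Theorem \ref{B}(i).

Conversely, if $U$ contains a flat piece, a fixed positive proportion of its length stays forever in the closed set $T^1M\setminus\Reg$. This set is $m$-null, so $U$ is not equidistributed, by the portmanteau theorem.
\end{proof}

\subsection{Final remark}

Theorem \ref{A} settles the problem for surfaces with the stated bounds on the curvature. Theorem \ref{B} does not settle it in dimension $n\ge3$. There one would like to know if almost every rank $1$ vector of every horosphere is tame, at least when $M$ is compact. Our argument thickens a long excursion by the same small amount in all $n-1$ transverse directions, and this is why it needs a moment of order $n-1$, while Kac's inequality only provides the first one.

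\begin{thebibliography}{99}
\small
\bibitem{Ano} D. V. Anosov, Geodesic flows on closed Riemannian manifolds of negative curvature, \emph{Proc. Steklov Inst. Math.} 90 (1967).
\bibitem{Bab} M. Babillot, On the mixing property for hyperbolic systems, \emph{Israel J. Math.} 129 (2002), 61--76.
\bibitem{Bal82} W. Ballmann, Axial isometries of manifolds of non-positive curvature, \emph{Math. Ann.} 259 (1982), 131--144.
\bibitem{Bal} W. Ballmann, \emph{Lectures on spaces of nonpositive curvature}, Birkh\"auser, 1995.
\bibitem{BB} W. Ballmann and M. Brin, On the ergodicity of geodesic flows, \emph{Ergodic Theory Dynam. Systems} 2 (1982), 311--315.
\bibitem{BC} S. Burniol Clotet, Equidistribution of horospheres in nonpositive curvature, arXiv:2007.05253.
\bibitem{BC2} S. Burniol Clotet, Unique ergodicity of the horocycle flow of a higher genus compact surface with no conjugate points and continuous Green bundles, arXiv:2209.03593.
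\bibitem{CK} I. Choi and D. M. Kim, Invariant measures on the space of measured laminations for subgroups of mapping class group, arXiv:2510.23256.
\bibitem{Cou} Y. Coud\`ene, On invariant distributions and mixing, \emph{Ergodic Theory Dynam. Systems} 27 (2007), 109--112.
\bibitem{CS} Y. Coud\`ene and B. Schapira, Generic measures for geodesic flows on nonpositively curved manifolds, \emph{J. \'Ec. polytech. Math.} 1 (2014), 387--408.
\bibitem{Dal} F. Dal'Bo, Topologie du feuilletage fortement stable, \emph{Ann. Inst. Fourier} 50 (2000), 981--993.
\bibitem{Eb79} P. Eberlein, Surfaces of nonpositive curvature, \emph{Mem. Amer. Math. Soc.} 218 (1979).
\bibitem{Eb80} P. Eberlein, Lattices in spaces of nonpositive curvature, \emph{Ann. of Math.} 111 (1980), 435--476.
\bibitem{HI} E. Heintze and H.-C. Im Hof, Geometry of horospheres, \emph{J. Differential Geom.} 12 (1977), 481--491.
\bibitem{Kni} G. Knieper, The uniqueness of the measure of maximal entropy for geodesic flows on rank 1 manifolds, \emph{Ann. of Math.} 148 (1998), 291--314.
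\bibitem{KP} G. Knieper and N. Peyerimhoff, Harmonic functions on rank one asymptotically harmonic manifolds, arXiv:1404.4290.
\bibitem{PPS} F. Paulin, M. Pollicott and B. Schapira, Equilibrium states in negative curvature, \emph{Ast\'erisque} 373 (2015).
\bibitem{Pes} Ya. B. Pesin, Geodesic flows on closed Riemannian manifolds without focal points, \emph{Math. USSR Izv.} 11 (1977), 1195--1228.
\bibitem{RRW} F. Rodriguez Hertz, J. Rodriguez Hertz and W. Wu, Ergodicity of the geodesic flow on nonpositively curved surfaces, arXiv:2610.27697.
\bibitem{Wu} W. Wu, On the ergodicity of geodesic flows on surfaces of nonpositive curvature, \emph{Ann. Fac. Sci. Toulouse Math.} 24 (2015), 625--639.
\end{thebibliography}

\end{document}
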